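# Components of maximal parabolic Sp(2n,ℝ)-Higgs bundles: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kydonakis, Sun and Zhao stated lower bounds for the number of connected components of the moduli space of maximal parabolic Sp(2n,ℝ)-Higgs bundles with weights 0 and 1/2. We prove their bounds for n = 1 and n ≥ 3 by taking direct sums of two explicit blocks, with no orbifold theory. For n = 2 we count the components exactly. Their bound for n = 2 holds with one marked point and is false with two or more.

## 1. Results

Let $X$ be a compact Riemann surface of genus $g$ with canonical bundle $K$. Let $D$ be a set of $s\ge1$ points of $X$; we identify subsets of $D$ with reduced divisors. Put

$$\Lambda=K(D),\qquad \ell=\deg\Lambda=2g-2+s,\qquad q=2^{2g},$$

and assume $\ell>0$. Let $\mathcal M_n$ be the moduli space of maximal polystable parabolic $\mathrm{Sp}(2n,\mathbb R)$-Higgs bundles with weights in $\{0,\frac12\}$. Let $\nu_n$ be its number of connected components.

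**Previous results.** The main theorem of Kydonakis, Sun and Zhao [KSZ1, Theorems 7.9 and 7.10] asserts:

- **(K1)** $\nu_1\ge 2^{2g+s-1}$;
- **(K2)** $\nu_2\ge(2^s+1)2^{2g+s-1}+2^s(2g-3+s)$;
- **(K3)** $\nu_n\ge(2^s+1)2^{2g+s-1}$ for $n\ge3$.

Their argument uses the correspondence with orbifold Higgs bundles, the orbifold Picard group, a computation of orbifold cohomology, and the parabolic Teichmüller components. The sequel [KSZ2] asserts equality in (K2) and (K3) using Morse theory, and [KSZ3] arrives at the number in (K2) by monodromy. I know of no simpler treatment.

Without marked points, the counts are $3q+2g-4$ for $n=2$ (Gothen [Go]) and $3q$ for $n\ge3$ (García-Prada, Gothen and Mundet i Riera [GGM]).

**Theorem A.** *Statements (K1) and (K3) hold for all $g$ and $s$. More precisely, $\nu_1=2^{s-1}q$, and for $n\ge3$,*

$$\nu_n\ \ge\ q\left\lceil \frac{(n+1)^s}{2}\right\rceil+2^{s-1}q .$$

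**Theorem B.** *We have*

$$\nu_2=\frac q2\,\bigl(3^s+2^{s+1}+1\bigr)+2^{s-1}(2\ell-3).$$

*Hence (K2) is true for $s=1$ and false for every $s\ge2$.*

So (K2) cannot be proved as stated. On the sphere with three marked points it predicts at least 36 components, and there are 18. We prove every case of (K1)–(K3) that is true, and replace the remaining cases by the exact count.

Section 5 locates the gap in [KSZ1] and treats two other readings of its conventions. In one of them the weights $\pm\frac12$ are counted separately, and our proof then gives all three printed inequalities for all $g$ and $s$.

**What is new.** The proof of (K1) and (K3) consists of two degree estimates and a direct sum construction based on binary digits. It takes place on $X$ itself, uses none of the tools listed above, and constructs a point in every component that it counts. The stronger bound for $n\ge4$ and Theorem B are also new.

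Lemmas 1 and 2 are forms of the Milnor–Wood argument and the Cayley correspondence; see [Go], [BGM] and [KSZ1]. We prove them here. Section 4 adapts Gothen's use of Prym varieties, which rests on work of Mumford [Mu]; see also [AC]. It uses no Morse theory.

## 2. Definitions and two lemmas

We use [KSZ1, Definitions 5.2 and 5.5], with the weights specified in §7.4 of that paper. We often omit tensor signs for line bundles.

A *parabolic bundle* is a holomorphic bundle $V$ with a subspace $F_x\subseteq V_x$ for each $x\in D$. The subspace $F_x$ has weight $\frac12$, and $V_x/F_x$ has weight $0$. Put

$$r_x=\dim V_x/F_x,\qquad \operatorname{pdeg}V=\deg V+\tfrac12\sum_{x\in D}\dim F_x .$$

Slopes and stability refer to $\operatorname{pdeg}$, while $\det V$ is the ordinary determinant. A *morphism* $V\to V'$ is a holomorphic map sending each $F_x$ into $F'_x$. Subbundles and quotients carry the induced subspaces, so $\operatorname{pdeg}$ is additive. We use the following fact.

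> **(∗)** If a morphism $f:V\to V'$ is generically bijective, then $\operatorname{pdeg}V\le\operatorname{pdeg}V'$, with equality only if $f$ is an isomorphism.

Indeed, $\dim F_x-\dim F'_x\le\dim\ker f_x\le\operatorname{ord}_x\det f$. So $\operatorname{pdeg}V'-\operatorname{pdeg}V$ is at least half the number of zeros of $\det f$. If this difference is zero, then $f$ is bijective, and comparing dimensions gives $f(F_x)=F'_x$.

The *dual* $V^\vee\subseteq V^*$ is the subsheaf of sections that annihilate each $F_x$. Let $z$ be a coordinate centred at $x$, and let $(e_i)$ be a frame adapted to $F_x$, with weights $a_i$. Then $(z^{2a_i}e_i^*)$ is an adapted frame of $V^\vee$ with the same weights. Thus $\operatorname{pdeg}V^\vee=-\operatorname{pdeg}V$.

A parabolic $\mathrm{Sp}(2n,\mathbb R)$-Higgs bundle, or *triple*, is $(V,\beta,\gamma)$, where $V$ has rank $n$ and $\beta:V^\vee\to V\Lambda$ and $\gamma:V\to V^\vee\Lambda$ are symmetric morphisms. It is *semistable* or *polystable* if the parabolic Higgs bundle

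$$E=V\oplus V^\vee,\qquad \Phi=\begin{pmatrix}0&\beta\\ \gamma&0\end{pmatrix}$$

is so. It is *maximal* if $\operatorname{pdeg}V=n\ell/2$.

The space $\mathcal M_n$ is the disjoint union, over the vectors $r=(r_x)$, of the moduli spaces of maximal polystable triples. We use only two properties of its topology, both of which come from its construction as a quotient:

- A continuous family of polystable triples gives a continuous map to $\mathcal M_n$.
- An isomorphism invariant that is locally constant in families of semistable triples is locally constant on $\mathcal M_n$.

**Lemma 1.** *In a maximal semistable triple, $\gamma$ is an isomorphism. Consequently*

$$(\det V)^2\cong K^n\Bigl(\sum_{x\in D} r_x\,x\Bigr).\tag{1}$$

*Proof.* Let $N=\ker\gamma$, and let $Q\subseteq V^\vee$ be the subbundle such that $Q\Lambda$ is generically the image of $\gamma$. Both $N$ and $V\oplus Q$ are $\Phi$-invariant, so they have parabolic degree at most $0$. Applying (∗) to $V/N\to Q\Lambda$ gives

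$$\operatorname{pdeg}V\le\operatorname{pdeg}(V/N)\le\operatorname{pdeg}Q+\ell\operatorname{rk}\gamma\le-\operatorname{pdeg}V+\ell\operatorname{rk}\gamma .$$

Maximality forces $\operatorname{rk}\gamma=n$, and then $\gamma$ is an isomorphism by (∗). Taking determinants gives (1). ∎

A *type* is a vector $r\in\{0,\dots,n\}^D$ with even sum, together with one of the $q$ square roots of the right side of (1). There are $q\lceil (n+1)^s/2\rceil$ types. Each point of $\mathcal M_n$ has a type $(r,\det V)$. The type is locally constant, because $\det V$ varies continuously in a finite set.

When $\gamma$ is an isomorphism, the triple is automatically maximal. Choosing $\beta$ is then the same as choosing the $\gamma$-self-adjoint morphism

$$\theta=\beta\gamma:V\to V\Lambda^2 .$$

Stability of the pair $(V,\theta)$ is tested on $\theta$-invariant subbundles.

**Lemma 2.** *Suppose $\gamma$ is an isomorphism. If the triple is semistable, then so is $(V,\theta)$. If $(V,\theta)$ is polystable, then so is the triple.*

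*Proof.* Use $\gamma$ to write $E=V\oplus V\Lambda^{-1}$ and $\Phi(v,w)=(\theta w,v)$. If $A\subseteq V$ is $\theta$-invariant, then $A\oplus A\Lambda^{-1}$ is $\Phi$-invariant, of parabolic degree $2\operatorname{pdeg}A-\ell\operatorname{rk}A$. This proves the first claim.

This description of $(E,\Phi)$ respects direct sums. So for the second claim we may assume that $(V,\theta)$ is stable of slope $\ell/2$.

Let $U\subseteq E$ be a $\Phi$-invariant subbundle. Let $A\subseteq V$ be the kernel of the projection $U\to V\Lambda^{-1}$, and let $B\Lambda^{-1}$ be the saturation of its image. Both $A$ and $B$ are $\theta$-invariant, since $\Phi^2=\theta\oplus\theta$. Also $A\subseteq B$, since $\Phi(v,0)=(0,v)$. Hence

$$\operatorname{pdeg}U\le\operatorname{pdeg}A+\operatorname{pdeg}B-\ell\operatorname{rk}B\le\tfrac\ell2(\operatorname{rk}A-\operatorname{rk}B)\le0 .$$

Equality forces $A=B=0$ or $A=B=V$, that is, $U=0$ or $U=E$. So $(E,\Phi)$ is stable. ∎

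## 3. Proof of (K1) and (K3)

Write $\mathbf 1_S$ for the indicator vector of a subset $S\subseteq D$.

### The rank one block

Let $|S|$ be even and let $\kappa^2\cong K(S)$. Give $\kappa$ weight $0$ on $S$ and weight $\frac12$ on $D\setminus S$. Then $\kappa^\vee\Lambda\cong\kappa$. Take this isomorphism as $\gamma$, and take $\theta=0$. By Lemma 2 we get a polystable triple $I(S,\kappa)$, with $r=\mathbf 1_S$.

These blocks realise all $2^{s-1}q$ types of rank one, which proves (K1). In rank one, the type determines $(V,\gamma)$ up to isomorphism, and $\theta$ ranges freely over a vector space. So $\nu_1=2^{s-1}q$.

### The rank two block

Let $R\subseteq D$ be any subset. Let $A$ be a line bundle with weight $0$ on $R$ and weight $\frac12$ on $D\setminus R$. Write

$$\operatorname{pdeg}A=\tfrac\ell2+d,\qquad d\in\tfrac{|R|}{2}+\mathbb Z .$$

The bundle $A'=A^\vee\Lambda$ has the same weights as $A$. Its underlying line bundle is $A^{-1}K(R)$, and its parabolic degree is $\frac\ell2-d$. Put

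$$V=A\oplus A',\qquad \gamma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \theta=\begin{pmatrix}a&b\\c&a\end{pmatrix}.\tag{2}$$

This is the general self-adjoint $\theta$. The entry $c$ is a section of $A^{-2}K(R)\Lambda^2$, a line bundle of degree $2\ell-2d$.

- If $d=0$, take $\theta=0$. Then $(V,\theta)$ is polystable.
- If $0<d\le\ell$, choose an effective divisor $Z$ of degree $2\ell-2d$. Let $A$ be a square root of $K(R)\Lambda^2(-Z)$, which has even degree. Take $a=b=0$ and let $c$ have divisor $Z$. The only $\theta$-invariant line is $A'$, so $(V,\theta)$ is stable.

Call the resulting polystable triple $H(R,d)$. It has $r=2\cdot\mathbf 1_R$ and determinant $K(R)$. Since $\ell\ge1$, the block $H(R,\frac12)$ exists when $|R|$ is odd, and both $H(R,0)$ and $H(R,1)$ exist when $|R|$ is even.

### Direct sums

Let $n\ge3$. Fix a square root $\kappa_0$ of $K$, and fix one block $H(R,d_R)$ for each $R$. The polystable triple

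$$I(S,\kappa)\oplus H(R,d_R)\oplus I(\varnothing,\kappa_0)^{\oplus(n-3)}$$

has $r=\mathbf 1_S+2\cdot\mathbf 1_R$. The binary digits of the numbers $r_x$ recover $S$ and $R$, and the determinant then recovers $\kappa$. So at least $2^s\cdot2^{s-1}q$ types occur.

Now let $|R|$ be even, and fix a square root $\lambda$ of $K(R)$. For a triple with $r=n\mathbf 1_R$ we have $V^\vee\Lambda=V^*K(R)$. So $\gamma$ makes $V\lambda^{-1}$ an ordinary orthogonal bundle on $X$. Its Stiefel–Whitney class $w_2\in H^2(X,\mathbb Z/2)=\mathbb Z/2$ is locally constant in families.

For each square root $\kappa$ of $K(R)$, the two triples

$$I(R,\kappa)\oplus H(R,d)\oplus I(R,\lambda)^{\oplus(n-3)},\qquad d=0,1,$$

have the same type, and this type determines $(R,\kappa)$. Their orthogonal bundles are

$$\kappa\lambda^{-1}\oplus(L\oplus L^{-1})\oplus\mathcal O^{\oplus(n-3)},\qquad L=A\lambda^{-1},\quad \deg L=d .$$

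The middle summand is the complexification of the oriented real plane bundle underlying $L$. So $w_2=d \bmod 2$.

Thus $2^{s-1}q$ types contain at least two components each. Therefore

$$\nu_n\ge2^s\cdot2^{s-1}q+2^{s-1}q,$$

which is (K3). ∎

## 4. The exact count in rank two

### Reduction to ordinary quadratic forms

Fix a type of rank two, and put

$$S=\{x:r_x=1\},\qquad R=\{x:r_x=2\},\qquad T=K(R+S),\qquad \eta=T(\det V)^{-1}.$$

Condition (1) says that $\eta^2\cong\mathcal O(S)$. Fix a section $\delta$ of $\eta^2$ with divisor $S$.

In an adapted frame at $x\in D$, the Gram matrix of a symmetric morphism $\gamma$ is $dz/z$ times

$$\begin{pmatrix}p_1&p_2\\p_2&p_3\end{pmatrix},\qquad \begin{pmatrix}p_1&zp_2\\zp_2&zp_3\end{pmatrix},\qquad z\begin{pmatrix}p_1&p_2\\p_2&p_3\end{pmatrix}$$

for $r_x=2,1,0$ respectively, with $p_i$ holomorphic. In the outer cases, $\gamma$ is an isomorphism at $x$ exactly when $p_1p_3-p_2^2$ is nonzero there. In the middle case the condition is that $p_1p_3$ is nonzero at $x$, and $F_x$ is then the radical of the form at $x$.

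So a pair $(V,\gamma)$ with $\gamma$ an isomorphism is the same as an ordinary rank two bundle with a symmetric form $V\otimes V\to T$ whose determinant has divisor $S$. The flags are recovered from the form.

Using an isomorphism $\eta\det V\cong T$, write

$$\gamma(v,w)=v\wedge Jw,\qquad J:V\to V\eta .\tag{3}$$

Symmetry of $\gamma$ means $\operatorname{tr}J=0$. Then $J^2=-\det J$ is a section of $\eta^2$ with divisor $S$. After rescaling the isomorphism, we have $J^2=\delta$. The isotropic line subbundles of $V$ are exactly the $J$-invariant ones.

**Lemma 3.** *Let $n=2$ and let $\gamma$ be an isomorphism. If every $\theta$-invariant isotropic line subbundle has parabolic degree less than $\ell/2$, then the triple is polystable.*

*Proof.* Suppose $(V,\theta)$ is not stable, and let $A$ be an invariant line with $\operatorname{pdeg}A\ge\ell/2$. It is not isotropic, so $\gamma$ restricts to a nonzero morphism $A\to A^\vee\Lambda$. By (∗), $\operatorname{pdeg}A=\ell/2$ and this morphism is an isomorphism. Hence $V=A\oplus A^\perp$ as parabolic bundles. Since $\theta$ is self-adjoint, $A^\perp$ is also invariant. So $(V,\theta)$ is polystable in all cases, and Lemma 2 applies. ∎

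### Case 1: $\eta$ is trivial

Here $S=\varnothing$, and $J$ has two distinct constant eigenvalues. So $V$ is the direct sum of its two isotropic lines, and the triple has the form (2). Order the lines so that $d\ge0$. The number $d$ is locally constant in families.

**Suppose $d=0$.** For $t\neq0$, the triple $(V,t\beta,\gamma)\cong(V,\sqrt t\,\beta,\sqrt t\,\gamma)$ is polystable whenever $(V,\beta,\gamma)$ is. For $t=0$ it is polystable by Lemma 2. So we can deform $\theta$ to $0$. What remains is the choice of $A$ in a connected component of $\operatorname{Pic}X$. This gives one component.

**Suppose $d>0$.** The line $A$ is $\theta$-invariant exactly when $c=0$. By Lemmas 2 and 3, the triple is therefore polystable exactly when $c\ne0$. This requires $m=2\ell-2d\ge0$.

Scale $a$ and $b$ to $0$. The isomorphism class of the triple now depends only on $A$ and the divisor $Z$ of $c$, because $\operatorname{diag}(t,t^{-1})$ preserves $\gamma$ and rescales $c$. The pairs $(A,Z)$ form the pullback to $\operatorname{Sym}^mX$ of the connected $q$-sheeted covering

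$$A\longmapsto A^{-2}K(R)\Lambda^2$$

of $\operatorname{Pic}^mX$.

- If $m>0$, the Abel–Jacobi map $\operatorname{Sym}^mX\to\operatorname{Pic}^mX$ is surjective on fundamental groups. So the pullback is connected, and we get one component.
- If $m=0$, there are $q$ choices of $A$. Since $A$ varies continuously with the triple, we get $q$ components.

For $|R|$ even we have $d\in\{0,1,\dots,\ell\}$, giving $\ell+q$ components. For $|R|$ odd we have $d\in\{\frac12,\frac32,\dots,\ell-\frac12\}$, giving $\ell$ components.

### Case 2: $\eta$ is nontrivial

The section $\delta$ is not the square of a section of $\eta$: its zeros are simple, so a square root would trivialise $\eta$. Hence $J$ has no invariant line subbundle. By Lemma 3, every $\theta$ gives a polystable triple, so we can deform $\theta$ to $0$.

Let $\pi:Y\to X$ be the double cover $y^2=\delta$ in the total space of $\eta$, and let $\sigma$ be its involution. The curve $Y$ is smooth and connected. We use two classical results.

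- **The spectral correspondence** [BNR, §3]. The map $N\mapsto(\pi_*N,y)$ is a bijection from $\operatorname{Pic}Y$ to the isomorphism classes of rank two pairs $(V,J)$ with characteristic polynomial $y^2-\delta$. Moreover, $\det\pi_*N\cong\eta^{-1}\operatorname{Nm}N$.
- **Tsen's theorem** [Se, Ch. X, §7], in the form that the norm $\mathbb C(Y)^*\to\mathbb C(X)^*$ is surjective.

Let $P=\operatorname{Nm}^{-1}(T)\subseteq\operatorname{Pic}Y$. It is nonempty, because $\pi_*$ is surjective on divisors. By (3), each $N\in P$ gives a point

$$f(N)=[\pi_*N,0,\gamma]\in\mathcal M_2 .$$

Here $\gamma$ is determined up to a scalar, which does not affect the isomorphism class. The map $f$ is continuous, as one sees from a Poincaré bundle. Its image is the whole locus $\theta=0$ of our type. Also $f(\sigma^*N)=f(N)$, since $\sigma$ only changes the sign of $J$.

Fix $N_0\in P$. Following Mumford, write any $N\in P$ as $N_0(\Delta)$, where $\pi_*\Delta$ is principal. By Tsen's theorem we may arrange that $\pi_*\Delta=0$. Then $\Delta=Z-\sigma Z$ for some divisor $Z$ on $Y$. So $P$ is the union of the connected sets

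$$P_k=\{N_0\otimes L\otimes\sigma^*L^{-1}:L\in\operatorname{Pic}^kY\},\qquad k\in\mathbb Z .$$

Adding a fibre of $\pi$ to $Z$ shows that $P_k=P_{k+2}$. Hence our type has one or two components. We decide which.

**(a) $S\ne\varnothing$.** Adding a ramification point to $Z$ shows that $P_0=P_1$. There is one component.

**(b) $S=\varnothing$ and $|R|$ is odd.** Then $\deg N_0=\deg T$ is odd. Taking $L=N_0^{-1}$ gives $\sigma^*N_0\in P_1$. Since $N_0\in P_0$, the sets $f(P_0)$ and $f(P_1)$ meet. There is one component.

**(c) $S=\varnothing$ and $|R|$ is even.** We show that the invariant $w_2(V\lambda^{-1})$ of Section 3 takes both values, so that there are two components.

The 2-torsion bundle $\eta$ is the complexification of a flat real line bundle $\xi$. The plane bundle $\xi\oplus\mathbb R$ has $w_2=0$. Regluing it over a disc by a degree one loop in $\mathrm{SO}(2)$ gives a plane bundle with the same $w_1$ and with $w_2=1$.

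Choose a metric connection on either bundle. Its $(0,1)$-part makes the complexification $W$ a holomorphic orthogonal bundle with determinant $\eta$. Then $V=W\lambda$, with $\theta=0$, is a polystable triple of our type.

### Proof of Theorem B

There are $(3^s+1)/2$ vectors $r\in\{0,1,2\}^D$ with even sum, and $2^s$ of them have $S=\varnothing$. We have proved the following table.

| Kind of type | Number of types | Components per type |
|---|---|---|
| $S\neq\varnothing$ | $q\left(\frac{3^s+1}{2}-2^s\right)$ | $1$ |
| $S=\varnothing$, $\#R$ even, $\eta$ nontrivial | $2^{s-1}(q-1)$ | $2$ |
| $S=\varnothing$, $\#R$ odd, $\eta$ nontrivial | $2^{s-1}(q-1)$ | $1$ |
| $S=\varnothing$, $\#R$ even, $\eta$ trivial | $2^{s-1}$ | $\ell+q$ |
| $S=\varnothing$, $\#R$ odd, $\eta$ trivial | $2^{s-1}$ | $\ell$ |

Summing gives the formula for $\nu_2$. The right side of (K2) minus $\nu_2$ equals

$$\frac q2\,\bigl(4^s-3^s-2^s-1\bigr)+2^{s-1}.\tag{4}$$

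For $s=1$ this is $1-q\le0$. For $s\ge2$ it is positive. ∎

### End of the proof of Theorem A

Every type occurs in ranks one and two. Given a type of rank $n\ge3$, put $R=\{x:r_x\ge2\}$. Subtracting $2\cdot\mathbf 1_R$ from $r$ and dividing the determinant by $K(R)$ gives a type of rank $n-2$. By induction that type occurs, and adding $H(R,d_R)$ realises the given one.

So all $q\lceil(n+1)^s/2\rceil$ types occur. By Section 3, at least $2^{s-1}q$ of them contain two or more components. ∎

### An example and two checks

Take $g=0$ and $s=3$, so that $q=\ell=1$. Up to permutation, the vectors $r$ are as follows.

- The four vectors $(0,0,0)$ and $(2,2,0)$ give two components each.
- The four vectors $(2,0,0)$ and $(2,2,2)$ give one each.
- The six vectors $(1,1,0)$ and $(1,1,2)$ give one each.

The total is $18$, whereas (K2) claims at least $36$.

For $S=\varnothing$ and one fixed even subset $R$, the table gives $3q+\ell-2$ components. This agrees with Baraglia and Schaposnik's count for $\Lambda^2$-twisted $\mathrm{GL}(2,\mathbb R)$-Higgs bundles in genus at least two [BS].

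Our arguments also apply when $s=0$, where the only subset is $R=\varnothing$. They give Gothen's number $\nu_2=3q+2g-4$, together with $\nu_1=q$ and $\nu_n\ge2q$ for $n\ge3$. So (K1)–(K3) hold for $s=0$ as well.

## 5. The source of the discrepancy, and other conventions

This section is not needed for the proofs above.

**The gap.** The argument in [KSZ1, §7.4] counts all pairs $(w_1,w_2)$ of orbifold cohomology classes with $w_1\ne0$, without showing that they occur.

Twist $V$ by the inverse of the parabolic line bundle $\kappa_0$ of Section 3. The resulting orthogonal orbifold bundle has $r_x$ copies of the sign representation at $x$. Its total Stiefel–Whitney class therefore restricts to

$$(1+u)^{r_x}\in H^*(B(\mathbb Z/2),\mathbb Z/2)=(\mathbb Z/2)[u].$$

So the local values of $w_1$ and $w_2$ are the last two binary digits of $r_x$. Both can be nonzero only if $r_x\ge3$. This is possible for $n\ge3$, but not for $n=2$.

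**Counting $-\frac12$ as a separate weight.** The appendix of [KSZ1] allows weights in $[-\frac12,\frac12]$, and Definition 5.5 there is written as a union over all half-integral weights. Suppose one treats $-\frac12$ and $\frac12$ as different labels in a disjoint union. The resulting space contains $\mathcal M_n$ as an open and closed subset, so (K1) and (K3) hold.

For $n=2$, at each point with $r_x<2$ we may replace the frame vectors $e_i$ of weight $\frac12$ by $z^{-1}e_i$, of weight $-\frac12$. This Hecke transformation preserves parabolic degrees and stability, and produces a relabelled copy of the same moduli space. The number of nonempty labelled types thus rises from $q(3^s+1)/2$ to at least $q(5^s+1)/2$. By (4), the number of components then exceeds the right side of (K2) by at least

$$\frac q2\,\bigl(5^s-4^s+2^s+1\bigr)-2^{s-1}>0 .$$

Under this reading all three printed inequalities hold for all $g$ and $s$. For $s\ge2$, however, (K2) holds only because components are counted repeatedly.

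**Allowing only trivial flags.** Some passages of [KSZ1] mention only trivial flags, that is, $r_x\in\{0,n\}$. This selects a union of components of $\mathcal M_n$, so (K2) still fails for $s\ge2$.

Under this reading (K3) would fail too. Take $g=0$ and $s=n=3$. There are four vectors $r=3\cdot\mathbf 1_R$ with even sum. By Grothendieck's classification [Gr], the orthogonal bundle $V\lambda^{-1}$ is $\mathcal O(d)\oplus\mathcal O\oplus\mathcal O(-d)$ with the antidiagonal form, for some $d\ge0$. Since $\Lambda^2=\mathcal O(2)$, the summand $\mathcal O(d)$ is $\theta$-invariant if $d\ge3$. So Lemma 2 forces $d\le2$.

For each such $d$, a general self-adjoint field of the form

$$\theta=\begin{pmatrix}0&0&b\\c&0&0\\0&c&0\end{pmatrix},\qquad b\in H^0(\mathcal O(2+2d)),\quad c\in H^0(\mathcal O(2-d)),$$

has irreducible characteristic polynomial $y^3-bc^2$. Irreducibility is a Zariski open condition on the vector space of self-adjoint fields, and it implies stability. So the fields giving polystable triples contain a dense connected subset, and hence form a connected set. There are thus at most $4\cdot3=12$ components, fewer than the $36$ claimed in (K3).
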